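# Large solutions of the KZK and KP–Burgers equations: global existence, eventual regularity and the complete far field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Khokhlov–Zabolotskaya–Kuznetsov (KZK) and Kadomtsev–Petviashvili–Burgers equations in two and three space dimensions, for data of arbitrary size. Every $L^2$ datum has a global weak solution that becomes Gevrey regular in the propagation variable after a time depending only on its $L^2$ norm. This includes the cases in which the energy is supercritical. For integrable data we find the sharp decay rate and an asymptotic profile that is uniform in the whole space. For data of zero mass the profile contains a nonlinear term, which prevents any nontrivial solution from decaying faster than $t^{-7/4}$ in two dimensions or $t^{-5/2}$ in three.

## 1. Introduction

Let $d\in\{1,2\}$, $\varepsilon=\pm1$ and $\delta\in\mathbb R$. We consider real solutions of
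$$u_t+uu_x+\delta u_{xxx}+\varepsilon\,\partial_x^{-1}\Delta_yu=u_{xx},\qquad (x,y)\in\mathbb R\times\mathbb R^d,\qquad u(0)=u_0. \tag{1.1}$$
Any positive viscosity can be scaled to $1$. For $\delta\ne0$ this is the KP–Burgers equation, and for $\delta=0$ it is the KZK equation of nonlinear acoustics. There is no dissipation in $y$. Put
$$\alpha=\frac{3d-2}{8},\qquad \gamma=\frac{3d+2}{4}.$$
The scaling
$$u^T(t,x,y)=T^{1/2}u(Tt,T^{1/2}x,T^{3/4}y) \tag{1.2}$$
replaces $\delta$ by $\delta T^{-1/2}$ and multiplies the $L^2$ norm by $T^{-\alpha}$. The energy is therefore supercritical for KZK. When $d=2$ the critical norm is $\|u_x\|_{L^2}$, as for the four-dimensional Navier–Stokes equations.

### 1.1 Previous results

*Existence.* Two-dimensional KP–Burgers is globally well posed in $L^2$ and below, by Molinet–Ribaud [MR], Kojok [Ko] and Darwich [D]. These proofs use the term $u_{xxx}$. For KZK with $x$ periodic, Rozanova-Pierrat [R] proved local existence for smooth data and global existence for small smooth data. Kostin–Panasenko [KoP] proved global existence for a modified nonlinearity. I know of no large-data global theory in the energy class for KZK itself, or for three-dimensional KP–Burgers.

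*Asymptotics.* The sharpest results concern $d=1$, $\delta\neq0$ and the nonlinearity $u^pu_x$. They require small data with $u_0,\partial_x^{-1}u_0\in H^s$, $s>2$, and further integrability.

- Molinet [M] proved $\|u(t)\|_\infty\lesssim t^{-7/4}$ for $p\ge2$, and $\|u(t)\|_\infty\lesssim t^{-3/2}$ for $p=1$.
- Fukuda–Hirayama [FH] proved a matching lower bound for $p\ge2$, provided a solution-dependent constant $\mathcal N_0$ is nonzero.
- Fukuda [F] obtained the rate $t^{-7/4}$ for $p=1$. He also found the profile in the region $|y|=o(t^{3/4})$, and left open the description outside that region.

### 1.2 Solutions

Let $\hat f(\xi)$ be the unitary Fourier transform in $x$, regarded as a function of $y$. Thus $\|\hat f(\xi)\|_r$ is a norm on $\mathbb R^d$, while $\|f\|_r$ is a norm on $\mathbb R^{1+d}$. Let $P_N$ be the projection onto $|\xi|\le N$. The linear semigroup $S(t)$ acts on $\hat f(\xi)$ by
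$$S_\xi(t)=e^{t(i\delta\xi^3-\xi^2)}E_\xi(t),\qquad E_\xi(t)=e^{i\varepsilon t\Delta_y/\xi}.$$
With $\langle\xi\rangle=(1+\xi^2)^{1/2}$, define
$$A(f)=\|\langle\xi\rangle^{-3}\hat f\|_{L^2_\xi L^{18}_y},\qquad B(f)=\|\langle\xi\rangle^{1/4}\hat f\|_{L^2_\xi L^{36/17}_y},\qquad H(f)=\|\langle\xi\rangle\hat f\|_{L^2_\xi L^2_y}.$$

For $0<n\le\infty$, a *weak solution of $(\mathrm E_n)$* is a real, weakly continuous $u:[0,\infty)\to L^2$ such that
$$\hat u(t,\xi)=S_\xi(t)\widehat{P_nu_0}(\xi)+\int_0^tS_\xi(t-s)F(s,\xi)\,ds,\qquad F=-\tfrac{i\xi}{2}\mathbf 1_{|\xi|\le n}\widehat{u^2}. \tag{$\mathrm E_n$}$$
Since $u^2\in L^\infty_{\rm loc}L^1$, this makes sense pointwise after a Fourier transform in $y$. Equation $(\mathrm E_\infty)$ is (1.1). Its weak solutions satisfy the $x$-derivative of (1.1) in the sense of distributions.

A weak solution is a *Leray solution* if $A(u)\in L^2_{\rm loc}[0,\infty)$ and
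$$\|u(t)\|_2^2+2\int_s^t\|u_x\|_2^2\le\|u(s)\|_2^2\qquad\text{for all }t\ge s, \tag{1.3}$$
for $s=0$ and for almost every $s>0$. The condition on $A(u)$ is automatic when $d=1$ (see §2). When $d=2$ it holds, for example, if $u\in L^2_{\rm loc}H^1$.

A weak solution $u$ of (1.1) is *admissible* if there are Leray solutions $u^j$ of $(\mathrm E_{n_j})$, with $n_j\to\infty$, such that $u^j(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. We allow $n_j=\infty$, so every Leray solution of (1.1) is admissible. In particular, the unique KP–Burgers solutions of [MR, Ko, D] with $L^2$ data are admissible (see §2).

### 1.3 Results

None of the following theorems has a smallness assumption.

**Theorem 1 (existence and eventual regularity).** *Let $u_0\in L^2(\mathbb R^{1+d})$.*

*(a) There is an admissible solution. Every admissible solution satisfies (1.3) with $s=0$. It agrees on $[0,T]$ with any weak solution in $C([0,T];H^3)$ that has the same datum.*

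*(b) There are absolute constants $C,C_*$ such that every admissible solution satisfies*
$$\big\|e^{|\sqrt t\,\xi|^{1/2}}\hat u(t)\big\|_{L^2_{\xi,y}}\le C\|u_0\|_2\qquad\text{for } t\ge T_*:=C_*\|u_0\|_2^{1/\alpha}.$$
*Equality holds in (1.3) for $T_*\le s\le t$.*

*(c) For all $t>0$, $\ \|u(t)-S(t)u_0\|_2\le C\|u_0\|_2^2\,t^{-\alpha}$. In particular $\|u(t)\|_2\to0$.*

To describe the profiles, set
$$k(X)=\frac1{2\pi}\int_{\mathbb R}\Big(\frac{|\xi|}{4\pi}\Big)^{d/2}e^{-i\varepsilon\frac{\pi d}4\operatorname{sgn}\xi}\,e^{iX\xi-\xi^2}\,d\xi,$$
$$X=\frac1{\sqrt t}\Big(x+\frac{\varepsilon|y|^2}{4t}\Big),\qquad a=\frac{\varepsilon y}{2t^{3/2}},\qquad b=\frac{\varepsilon|y|^2}{4t^{5/2}}.$$
For $d=1$, $t^{-5/4}k(X)$ is the kernel $K$ of [F]. For $d=2$, $k(X)=\varepsilon Xe^{-X^2/4}/(16\pi^{3/2})$. Below, $o(1)$ denotes a term that tends to zero in $L^\infty(\mathbb R^{1+d})$ as $t\to\infty$.

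**Theorem 2 (integrable data).** *Let $u$ be admissible with $u_0\in L^1\cap L^2$, and let $M(y)=\int u_0\,dx$. Then, as $t\to\infty$,*
$$\|u(t)-S(t)u_0\|_2=O(t^{-\theta})\ \text{ for every }\theta<\tfrac34,\qquad \|u(t)-S(t)u_0\|_\infty=O(t^{-\gamma-1/8}),$$
*and*
$$t^\gamma u(t,x,y)=\mathcal P_0(X,a)+o(1),\qquad \mathcal P_0(X,a)=\int k(X-a\cdot y')M(y')\,dy'.$$
*Hence $t^\gamma\|u(t)\|_\infty\to\sup|\mathcal P_0|$. This limit is positive unless $M=0$ almost everywhere.*

**Theorem 3 (zero mass).** *Suppose in addition that $u_0=\partial_x\phi$ with $\phi\in L^1\cap L^2$. Then $\int_0^\infty\|u(s)\|_2^2\,ds<\infty$, and*
$$t^{\gamma+1/2}u(t,x,y)=\mathcal P_1(X,a)-\mathcal W(X,b)+o(1), \tag{1.4}$$
*where*
$$\mathcal P_1(X,a)=\iint k'(X-a\cdot y')\phi(x',y')\,dx'dy',\qquad \mathcal W(X,b)=\frac12\int_0^\infty k'(X+bs)\|u(s)\|_2^2\,ds.$$
*The following limit exists and satisfies*
$$\lim_{t\to\infty}t^{\gamma+1/2}\|u(t)\|_\infty\ \ge\ \frac14\|k'\|_\infty\int_0^\infty\|u(s)\|_2^2\,ds. \tag{1.5}$$

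**Corollary 4 (only two rates occur).** *Let $u$ be admissible, with $u_0\ne0$ and $(1+|x|)u_0\in L^1\cap L^2$. Then for some $c>0$,*
$$\|u(t)\|_\infty\sim c\,t^{-\gamma}\ \text{ if }M\ne0,\qquad \|u(t)\|_\infty\sim c\,t^{-\gamma-1/2}\ \text{ if }M=0.$$

The hypotheses of Theorem 3 are weaker than those of [F] for $p=1$. Formula (1.4) answers the question left open there. With $\mathcal N_0=\iint\phi-\frac12\int_0^\infty\|u\|_2^2$, it reads as follows.

| Region | Profile of $t^{\gamma+1/2}u$ |
|---|---|
| $\lvert y\rvert\ll t^{5/4}$ | $\mathcal N_0\,k'(X)$ |
| $\lvert y\rvert\sim t^{5/4}$ | $(\iint\phi)\,k'(X)-\mathcal W(X,b)$ |
| $t^{5/4}\ll\lvert y\rvert\ll t^{3/2}$ | $(\iint\phi)\,k'(X)$ |
| $\lvert y\rvert\gtrsim t^{3/2}$ | $\mathcal P_1(X,a)$ |

The first line is Fukuda's profile. Its exact range of validity is $|y|=o(t^{5/4})$ (see §7). The first and third lines cannot both vanish for a nontrivial solution, which is why (1.5) does not need $\mathcal N_0\neq0$. In acoustic terms, $\mathcal W$ has the form of Westervelt's end-fire array [W], obtained here at arbitrary amplitude.

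In the supercritical cases I do not prove uniqueness, or regularity before $T_*$. Nor do I prove that the constructed solutions satisfy (1.3) for almost every $s<T_*$. This is the reason for working with admissible solutions.

### 1.4 Method

There are three ingredients.

1. The energy gives no control in $y$. However, the norm $A$, which loses three $x$-derivatives, obeys a *sublinear* inequality. It is therefore bounded for all data, and this yields existence.
2. We estimate the energy with a Fourier weight that is constant above a threshold, and send the threshold to infinity in finite time. Interactions among frequencies above the threshold cancel exactly. Smallness of the supercritical $L^2$ norm then suffices for regularity, and (1.2) supplies that smallness at large times.
3. A centre-of-mass identity gives two bilinear $L^\infty$ estimates. One of them overcomes the non-integrable dispersive singularity $(t-s)^{-1}$ when $d=2$.

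The second ingredient borrows from the Gevrey weights of Foias–Temam [FT], the symmetrization of the $I$-method [CKSTT], and Kiselev's time-dependent moduli of continuity [Ki]. The third is related to the bilinear identities of Ozawa–Tsutsumi [OT]. Section 5 is a form of Schonbek's Fourier splitting [S].

Throughout, $u_L=S(t)u(0)$ and $D=u-u_L$. Constants in §§2–4 do not depend on $\delta$.

## 2. Basic estimates

Rescaling time in the standard dispersive and Strichartz estimates [C, Ch. 2] gives
$$\|E_\xi(t)g\|_r\le|\xi/t|^{d(1/2-1/r)}\|g\|_{r'}\qquad(2\le r\le\infty) \tag{2.1}$$
and
$$\|E_\xi(t)g\|_{L^q_tL^r_y}\le C|\xi|^{1/q}\|g\|_2\qquad\big(\tfrac2q=d(\tfrac12-\tfrac1r),\ q>2\big).$$
Take $r=18$ and put $\sigma=4d/9<1$. By Hölder's inequality in time and duality, on any bounded interval $I$,
$$\begin{aligned}\|E_\xi(t)g\|_{L^2(I;L^{18})}&\le C|\xi|^{\sigma/2}|I|^{(1-\sigma)/2}\|g\|_2,\\ \Big\|\int_IE_\xi(-s)g(s)\,ds\Big\|_2&\le C|\xi|^{\sigma/2}|I|^{(1-\sigma)/2}\|g\|_{L^2(I;L^{18/17})}.\end{aligned} \tag{2.2}$$

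We have $\frac{17}{36}=\frac1{16}\cdot\frac1{18}+\frac{15}{16}\cdot\frac12$ and $\frac14=-\frac3{16}+\frac7{16}$. Hölder's inequality in $y$ and $\xi$ therefore gives $B(f)\le A(f)^{1/16}H(f)^{7/16}\|f\|_2^{1/2}$. Hence
$$\|B(f)^2\|_{L^2(I)}\le\|A(f)\|_{L^2(I)}^{1/8}\,\|H(f)\|_{L^2(I)}^{7/8}\,\sup_I\|f\|_2. \tag{2.3}$$
By Hölder in $y$ and Cauchy–Schwarz in the convolution,
$$\sup_\xi\|\widehat{f^2}(\xi)\|_{18/17}\le B(f)^2. \tag{2.4}$$
Combining (2.2) and (2.4), for $I\subset[0,t]$ we get
$$\Big\|P_N\int_IS(t-s)\partial_x(f^2)\,ds\Big\|_2\le CN^{(3+\sigma)/2}|I|^{(1-\sigma)/2}\|B(f)^2\|_{L^2(I)}. \tag{2.5}$$

In the next two lemmas, $u$ is a weak solution of $(\mathrm E_n)$ on $[0,T]$ with $A(u),H(u)\in L^2(0,T)$.

**Lemma 5.** *Let $m(t,\xi)\ge1$ be bounded. Assume that $m(t,\xi_1+\xi_2)\le m(t,\xi_1)m(t,\xi_2)$ and that $e^{-t\xi^2}m(t,\xi)$ is nonincreasing in $t$. Define $\hat w=m\hat u$. Then for $t\le T$,*
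$$\|A(w)\|_{L^2(0,t)}\le C_T\big(\|w(0)\|_2+\|B(w)^2\|_{L^2(0,t)}\big),$$
*where $C_T$ does not depend on $m$ or $n$.*

*Proof.* As in (2.4), $m\|F(s,\xi)\|_{18/17}\le|\xi|B(w(s))^2$. By $(\mathrm E_n)$ and (2.1),
$$\|\hat w(t,\xi)\|_{18}\le\|E_\xi(t)\hat w(0,\xi)\|_{18}+|\xi|^{1+\sigma}\int_0^t(t-s)^{-\sigma}B(w(s))^2\,ds.$$
Take the $L^2$ norm in time, using (2.2) and Young's inequality. Then multiply by $\langle\xi\rangle^{-3}$ and take the $L^2_\xi$ norm. ∎

For a Leray solution, Lemma 5 with $m=1$, together with (2.3) and (1.3), gives $\|A(u)\|_{L^2(0,T)}\le C(1+\|A(u)\|_{L^2(0,T)}^{1/8})$. Therefore, uniformly in $n$,
$$\|A(u)\|_{L^2(0,T)}+\|H(u)\|_{L^2(0,T)}+\|B(u)^2\|_{L^2(0,T)}\le C(T,\|u_0\|_2). \tag{2.6}$$
By duality, our weighted mixed norms are weakly lower semicontinuous on $L^2$. By Fatou's lemma, admissible solutions inherit (2.6), and also (1.3) with $s=0$.

**Lemma 6.** *Let $h(t,\xi)$ be real, bounded, even in $\xi$, uniformly Lipschitz in $t$, and zero for large $|\xi|$. Then*
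$$\frac d{dt}\int h\|\hat u\|_2^2\,d\xi=\int(\partial_th-2\xi^2h)\|\hat u\|_2^2\,d\xi+\Pi_h$$
*in the integrated sense, where*
$$\Pi_h=\frac{i}{3\sqrt{2\pi}}\int_{\xi_1+\xi_2+\xi_3=0}\Big(\sum_{j=1}^3\xi_jh(t,\xi_j)\Big)\int\hat u(\xi_1)\hat u(\xi_2)\hat u(\xi_3)\,dy\,d\xi_1d\xi_2 .$$

*Proof.* For almost every $\xi$ we have $F(\cdot,\xi)\in L^2_tL^{18/17}_y$. The right side of $(\mathrm E_n)$ then lies in $C_tL^2_y\cap L^2_tL^{18}_y$. Mollifying in $y$ and passing to the limit gives
$$\partial_t\|\hat u\|_2^2=-2\xi^2\|\hat u\|_2^2+2\operatorname{Re}\int F\,\overline{\hat u}\,dy .$$
Multiply by $h$, integrate in $\xi$, use $\overline{\hat u(\xi)}=\hat u(-\xi)$, and symmetrize. The trilinear integrals converge absolutely, being bounded by $C_hA(u)B(u)^2\in L^1_t$. ∎

**Energy equality.** Take $h=\mathbf 1_{|\xi|\le N}$ with $N\ge1$. The symbol of $\Pi_h$ vanishes unless one frequency is at most $N$ in modulus and another exceeds $N$. Hence
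$$|\Pi_h|\le CN^5A(u)\,B(u)\,B(u-P_Nu).$$
Apply (2.3) to $u-P_Nu$ and let $N\to\infty$. This proves:

$(*)$ *Under the hypotheses of Lemma 6, equality holds in (1.3) on any interval on which every $\|\partial_x^ju\|_2$ is bounded.*

**The case $d=1$.** For any weak solution, (2.1) gives $\|\hat D(t,\xi)\|_\infty\le C|\xi|^{3/2}t^{1/2}\sup_{[0,t]}\|u\|_2^2$. Since $\|\cdot\|_{18}\le\|\cdot\|_2+\|\cdot\|_\infty$, and (2.2) controls $u_L$, we get $A(u)\in L^2_{\rm loc}$.

Suppose also that $\delta\ne0$. Scaling and reflection reduce to $\delta=1$. The flows of [Ko, D] solve $(\mathrm E_\infty)$ and preserve $H^{s,0}=\langle\partial_x\rangle^{-s}L^2$ for all $s\ge0$. Locally in time they are continuous from $L^2$ into $C_tL^2\cap L^2_tH^{1,0}$. By $(*)$ and density they satisfy the energy equality, so they are Leray solutions.

## 3. Proof of Theorem 1(a)

**Approximate solutions.** Let $n<\infty$, $q=12/d$ and $T\le1$. Consider real $u=P_nu$, with the norm of $\hat u$ in $L^2_\xi(C_tL^2_y\cap L^q_tL^3_y)$ on $[0,T]$. The homogeneous and inhomogeneous Strichartz estimates for $S_\xi$ hold uniformly for $0<|\xi|\le n$. Moreover,
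$$\sup_\xi\|\widehat{uv}(\xi)\|_{L^{q'}_tL^{3/2}_y}\le T^{1-d/4}\|\hat u\|_{L^2_\xi L^q_tL^3_y}\|\hat v\|_{L^2_\xi L^q_tL^3_y}.$$
So $(\mathrm E_n)$ is solved by contraction, for a time depending only on $n$ and $\|u_0\|_2$. The Strichartz estimates also give $A(u)\in L^2_t$. Lemma 6 with $h=\mathbf 1_{|\xi|\le n}$ gives the energy equality. We thus obtain global Leray solutions $u^n$.

**Weak compactness.** By (2.5) and (2.6), for $0\le s\le t\le T$,
$$\|P_N(u^n(t)-S(t-s)u^n(s))\|_2\le C_{N,T}(t-s)^{1/18}. \tag{3.1}$$
Hence the functions $t\mapsto\langle u^n(t),\varphi\rangle$ are equicontinuous for each $\varphi\in L^2$. Along a subsequence, $u^n(t)\rightharpoonup u(t)$ for every $t$, and $u$ is weakly continuous. The limit also satisfies (3.1), and (1.3) with $s=0$.

**Strong local compactness.** We first show that
$$f_n\rightharpoonup0\text{ in }L^2\quad\Longrightarrow\quad S(t)P_Nf_n\to0\text{ in }L^2_{\rm loc}([0,\infty)\times\mathbb R^{1+d}). \tag{3.2}$$
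Let $\eta$ be the frequency dual to $y$. The part with $|\eta|\le R$ tends to zero pointwise and boundedly. For $g$ with spectrum in $|\eta|\ge R$, the local smoothing estimate [KPV] gives
$$\|E_\xi(t)g\|_{L^2(\mathbb R\times\{|y|\le L\})}\le C(L|\xi|/R)^{1/2}\|g\|_2 .$$
So the part with $|\eta|>R$ is small for large $R$, uniformly in $n$. This proves (3.2).

Put $v^n=u^n-u$. By the energy inequality, $\|v^n-P_Nv^n\|_{L^2_{t,x,y}}\le C/N$. Divide $[0,T]$ into intervals $[s,s+\tau]$. On each of them, (3.1) gives
$$P_Nv^n(t)=S(t-s)P_Nv^n(s)+O_{L^2}(C_{N,T}\tau^{1/18}).$$
Let $n\to\infty$ using (3.2), then $\tau\to0$, then $N\to\infty$. We obtain $u^n\to u$ in $L^2_{\rm loc}$.

Test $(\mathrm E_n)$ against $\varphi$ whose full Fourier transform lies in $C_c^\infty(\{\xi\ne0\})$. The functions $\partial_xS(t-s)^*\varphi$, $0\le s\le t$, are bounded in the Schwartz class. Also $(u^n)^2\to u^2$ in $L^1_{\rm loc}$, and $(u^n)^2$ is bounded in $L^\infty_tL^1$. So we may pass to the limit. Thus $u$ solves $(\mathrm E_\infty)$ and is admissible.

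**Weak–strong uniqueness.** Let $U\in C([0,T];H^3)$ be a weak solution with datum $u_0$. The full Fourier transforms of $u$ and $U$ solve ordinary differential equations for almost every $(\xi,\eta)$. Apply the product rule and integrate in $(\xi,\eta)$. This is legitimate because $U_x$ has an integrable Fourier transform and $UU_x\in L^2$. We find
$$\frac d{dt}\int uU=-2\int u_xU_x+\frac12\int(u-U)^2U_x .$$
The same computation gives the energy equality for $U$. Combining these with (1.3) for $s=0$,
$$\|(u-U)(t)\|_2^2\le\int_0^t\|U_x\|_\infty\|u-U\|_2^2\,ds.$$
Gronwall's lemma gives $u=U$. ∎

## 4. Eventual regularity

Let $G$ be the Fourier multiplier $e^{|\xi|^{1/2}}$.

**Proposition 7.** *There are absolute constants $\rho_0,C>0$ with the following property. Let $u$ be a Leray solution of $(\mathrm E_n)$, or an admissible solution, with $\|u_0\|_2\le\rho\le\rho_0$. Then*
$$\sup_{[1,2]}\|Gu\|_2+\|A(Gu)\|_{L^2(1,2)}\le C\rho,\qquad \|D(1)\|_2\le C\rho^2. \tag{4.1}$$

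*Proof.* By lower semicontinuity it suffices to treat Leray solutions. Fix $R\ge2$. Let $\kappa(t)=\min\{R,2/(1-t)\}$ for $t<1$, and $\kappa(t)=R$ for $t\ge1$. Define
$$m(t,\xi)=\exp\min\{|\xi|^{1/2},\kappa(t)\},\qquad \hat w=m\hat u .$$
The exponent is subadditive in $\xi$, and $m(0,\xi)\le e^2$. Since $\kappa\ge2$ and $0\le\kappa'\le\kappa^2/2$,
$$0\le\partial_tm/m=\kappa'\,\mathbf 1_{|\xi|>\kappa^2}\le\xi^2/2. \tag{4.2}$$
So Lemma 5 applies. No constant below depends on $R$.

*Step 1: the weighted energy inequality.* Put $J(t)=e^{2\kappa(t)}$. Multiply (1.3) by $J'(s)\ge0$ and integrate over $s\in(0,t)$. Add $J(0)$ times (1.3) with $s=0$. The result is
$$J(t)\|u(t)\|_2^2\le J(0)\|u(0)\|_2^2+\int_0^t\big(J'\|u\|_2^2-2J\|u_x\|_2^2\big)\,ds.$$
The function $h=J-m^2$ vanishes for $|\xi|\ge R^2$. Subtract the identity of Lemma 6 for this $h$, and use (4.2):
$$\|w(t)\|_2^2+\int_0^t\|w_x\|_2^2\,ds\le e^4\rho^2+\int_0^t|\Pi_h|\,ds. \tag{4.3}$$

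*Step 2: the symbol.* Order the frequencies so that $|\xi_1|\le|\xi_2|\le|\xi_3|$. Then $|\xi_3|=|\xi_1|+|\xi_2|$. Write $m_j=m(t,\xi_j)$. Since $\sum\xi_j=0$, the modulus of the symbol of $\Pi_h$ is
$$\Sigma=\Big|\sum_j\xi_jm_j^2\Big|=|\xi_1|(m_3^2-m_1^2)+|\xi_2|(m_3^2-m_2^2).$$
If $|\xi_1|^{1/2}\ge\kappa$, all the $m_j$ are equal and $\Sigma=0$. Otherwise $m_1=e^{|\xi_1|^{1/2}}$, and
$$0\le\ell:=\log\frac{m_3}{m_2}\le\frac{|\xi_1|}{2|\xi_2|^{1/2}}\le\frac{|\xi_1|^{1/2}}2 .$$
It follows that $m_3^2-m_2^2\le2\ell m_3^2$ and $m_3\le m_1m_2e^{-|\xi_1|^{1/2}/2}$. In both cases, therefore,
$$\Sigma\le|\xi_1|\big(1+|\xi_2|^{1/2}\big)e^{-|\xi_1|^{1/2}/2}\,m_1m_2m_3\le C\langle\xi_1\rangle^{-4}\langle\xi_2\rangle^{1/4}\langle\xi_3\rangle^{1/4}\,m_1m_2m_3 .$$
Use Hölder in $y$ with exponents $18,\frac{36}{17},\frac{36}{17}$, and then Cauchy–Schwarz in $\xi_2$ and in $\xi_1$. This gives
$$|\Pi_h|\le C\,A(w)B(w)^2. \tag{4.4}$$

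*Step 3: the bootstrap.* Let $Y(t)=\|B(w)^2\|_{L^2(0,t)}$ for $t\le2$. Because $m\le e^R$, the function $Y$ is finite and continuous, and $Y(0)=0$. Lemma 5 gives $\|A(w)\|_{L^2(0,t)}\le C(\rho+Y(t))$. Then (4.3) and (4.4) give
$$\sup_{[0,t]}\|w\|_2+\|H(w)\|_{L^2(0,t)}\le C(\rho+Y(t)).$$
By (2.3), $Y\le C(\rho+Y)^2$. If $\rho_0$ is small, continuity forces $Y(2)\le C\rho^2$. Since $\kappa=R$ on $[1,2]$, letting $R\to\infty$ proves the first bound in (4.1).

Finally, $(\mathrm E_n)$, (4.2) and (2.2) give $m(1,\xi)\|\hat D(1,\xi)\|_2\le C\langle\xi\rangle^2Y(1)$. Letting $R\to\infty$, we get $\|\hat D(1,\xi)\|_2\le C\rho^2\langle\xi\rangle^2e^{-|\xi|^{1/2}}$. This proves the second bound. ∎

*Proof of Theorem 1(b), (c).* Let $T_*=(\|u_0\|_2/\rho_0)^{1/\alpha}$. For $T\ge T_*$, the function $u^T$ is an admissible solution with parameter $\delta T^{-1/2}$. Its datum has norm $\rho=T^{-\alpha}\|u_0\|_2\le\rho_0$. Apply Proposition 7 to $u^T$ and scale back. This gives the estimates in (b) and (c) at time $T$. The energy equality follows from $(*)$. For $t\le T_*$, (c) follows from $\|D\|_2\le2\|u_0\|_2$. ∎

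## 5. Decay of the nonlinear part in $L^2$

From now on $u$ is admissible and $u_0\in L^1\cap L^2$. Constants implicit in $\lesssim$ may depend on $u_0$.

**Proposition 8.** *For every $\theta<3/4$, $\ \|D(t)\|_2\lesssim\langle t\rangle^{-\theta}$.*

*Proof.* Let $t$ be large and put $N=t^{-1/2}\log^3t$. By Theorem 1(b) and the heat factor in $S(t)$, the norm $\|D(t)-P_ND(t)\|_2$ decays faster than any power of $t$. It remains to estimate the Duhamel integral for $P_ND(t)$.

Let $T_0=\max(1,T_*)$. By (2.5) and (2.6), the interval $[0,T_0]$ contributes $O(N^{3/2})$. On $[T_0,t]$ write
$$u^2=u_L(u+D)+D^2.$$
By (2.1), $\|\hat u_L(s)\|_{L^2_\xi L^\infty_y}\lesssim s^{-(3d+1)/4}\le s^{-1}$. So the transform of $u_L(u+D)$ is $O(s^{-1})$ in $L^\infty_\xi L^2_y$. This term contributes $O(N^{3/2}\log t)$.

For $D^2$, use the intervals $[T,2T]\cap[0,t]$ with $T=2^jT_0\le t$. Proposition 7 and the linear estimates give
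$$\|A(D^T)\|_{L^2(1,2)}+\|H(D^T)\|_{L^2(1,2)}\lesssim T^{-\alpha}.$$
By (2.3), $\|B(D^T)^2\|_{L^2(1,2)}\lesssim T^{-2\alpha}\sup_{[T,2T]}\|D\|_2$. Apply (2.5) in the rescaled variables, with cutoff $N\sqrt T$, and scale back. The contribution of this interval is
$$\lesssim(N\sqrt T)^{(3+\sigma)/2}\,T^{-\alpha}\sup_{[T,2T]}\|D\|_2 .$$
Altogether,
$$\|D(t)\|_2\lesssim t^{-3/4}\log^6t\,\Big(1+\sum_{T=2^jT_0\le t}T^{3/4-\alpha}\sup_{[T,2T]}\|D\|_2\Big).$$
Thus a decay exponent $\theta\ge0$ improves to every exponent below $\min(3/4,\theta+\alpha)$. Start from $\theta=0$ and iterate finitely many times. ∎

## 6. Decay in $L^\infty$

### 6.1 Two bilinear estimates

**Lemma 9.** *Let $\xi=\xi_1+\xi_2$ with $\xi\xi_1\xi_2\ne0$, and let $f,g\in L^2(\mathbb R^d)$. For $s,\tau>0$,*
$$\big\|E_\xi(\tau)[E_{\xi_1}(s)f\cdot E_{\xi_2}(s)g]\big\|_\infty\le\Big(\frac{|\xi_1\xi_2|}{s(s+\tau)}\Big)^{d/2}\|f\|_1\|g\|_1. \tag{6.1}$$
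*Moreover,*
$$\sup_y\int_0^1\big|E_\xi(\tau)[E_{\xi_1}(-\tau)f\cdot E_{\xi_2}(-\tau)g](y)\big|\,d\tau\le C|\xi|^{d/4}\|f\|_4\|g\|_4. \tag{6.2}$$

*Proof.* By density and Fatou's lemma we may take $f$ and $g$ Schwartz. Put
$$\mu=\frac{\xi_1\xi_2}{\xi},\qquad\Psi(y,z)=f\Big(y+\frac{\xi_2}{\xi}z\Big)\,g\Big(y-\frac{\xi_1}{\xi}z\Big).$$
We have the identity
$$\frac{|\eta_1|^2}{\xi_1}+\frac{|\eta_2|^2}{\xi_2}=\frac{|\eta_1+\eta_2|^2}{\xi}+\frac1\mu\Big|\frac{\xi_2\eta_1-\xi_1\eta_2}{\xi}\Big|^2 .$$
Expanding $f$ and $g$ in plane waves, it yields
$$E_\xi(\tau)[E_{\xi_1}(s)f\cdot E_{\xi_2}(s)g](y)=\big[E^{(y)}_\xi(s+\tau)E^{(z)}_\mu(s)\Psi\big](y,0)\qquad(s,\tau\in\mathbb R).$$
The change of variables defining $\Psi$ preserves measure, so $\|\Psi\|_{L^1}=\|f\|_1\|g\|_1$. Applying (2.1) in $y$ and in $z$ proves (6.1).

For (6.2), take $s=-\tau$ and use
$$\|(E_\mu(\tau)\psi)(0)\|_{L^{4/d}_\tau}\le C|\mu|^{d/4}\|\psi\|_2.$$
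For $d=1$ this follows from the $L^4_tL^\infty_y$ Strichartz estimate. For $d=2$, let $\tilde\psi$ be the Fourier transform of $\psi$ and write
$$(e^{i\tau\Delta}\psi)(0)=c\int_0^\infty e^{-i\tau\lambda}\int_{S^1}\tilde\psi(\sqrt\lambda\,\omega)\,d\omega\,d\lambda .$$
The estimate then follows from Plancherel's theorem in $\tau$ and Cauchy–Schwarz in $\omega$. Finally, Hölder's inequality gives
$$\|\Psi(y,\cdot)\|_2\le\Big(\frac{\xi^2}{|\xi_1\xi_2|}\Big)^{d/4}\|f\|_4\|g\|_4=\Big|\frac\xi\mu\Big|^{d/4}\|f\|_4\|g\|_4 .$$
This proves (6.2). ∎

### 6.2 The recent past is negligible

Define
$$[f]_T=\operatorname*{ess\,sup}_{\xi}\ \sup_{0<\tau\le T}\ \tau^{d/2}\,T^{d/4}\,\langle\sqrt T\xi\rangle^{-2}\,\|E_\xi(\tau)\hat f(\xi)\|_\infty .$$
By (2.1), and by integration in $\xi$ for the last bound,
$$[S(T)f]_T\le C\|f\|_1,\qquad[\partial_xS(T)f]_T\le CT^{-1/2}\|f\|_1,\qquad\|S(T)f\|_\infty\le CT^{-\gamma}[f]_T. \tag{6.3}$$

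**Proposition 10.** *For $T\ge T_*$,*
$$\|u(2T)-S(T)u(T)\|_\infty\le C\|u_0\|_2\,T^{-\gamma-\alpha}\,[u(T)]_T .$$

*Proof.* Under (1.2), $[u^T(1)]_1=T^{1/2-\gamma}[u(T)]_T$. So it suffices to assume (4.1), put $\Lambda=[u(1)]_1$, and prove
$$\|u(2)-S(1)u(1)\|_\infty\le C\Lambda\rho.$$

Let $\beta=d/4\le1/2$ and $Q(s)=\int\|\hat u(s,\xi)\|_4\,d\xi$. By (4.1), $Q\in L^2(1,2)$. Interpolation between $L^2_y$ and $L^\infty_y$ gives, for $0<\tau\le1$,
$$\|E_\xi(\tau)\hat u(1,\xi)\|_4\le\Lambda^{1/2}\tau^{-\beta}\langle\xi\rangle\|\hat u(1,\xi)\|_2^{1/2}.$$
By (4.1), for every $j\ge0$ and $1\le s\le2$,
$$\int\langle\xi\rangle^j\|E_\xi(\tau)\hat u(1,\xi)\|_4\,d\xi\le C_j(\Lambda\rho)^{1/2}\tau^{-\beta},\qquad\int\langle\xi\rangle^j\|F(s,\xi)\|_{4/3}\,d\xi\le C_j\rho\,Q(s). \tag{6.4}$$
For the second bound, put the factor of higher frequency in $L^2_y$ and the other in $L^4_y$.

The Duhamel formula from time $1$ and (2.1) now give
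$$Q(s)\le C(\Lambda\rho)^{1/2}(s-1)^{-\beta}+C\rho\int_1^s(s-s')^{-\beta}Q(s')\,ds'.$$
Since $Q$ is integrable, the singular Gronwall lemma [H, Lemma 7.1.1] yields $Q(s)\le C(\Lambda\rho)^{1/2}(s-1)^{-\beta}$. Define
$$V(\xi)=\|E_\xi(1)\hat u(1,\xi)\|_4+\int_1^2\|E_\xi(2-s')F(s',\xi)\|_4\,ds'.$$
By (2.1), (6.4) and the bound on $Q$,
$$\int\langle\xi\rangle^2V(\xi)\,d\xi\le C(\Lambda\rho)^{1/2}. \tag{6.5}$$

Next write $\hat u$ on $[1,2]$ as a superposition of free waves:
$$\hat u(s,\xi)=E_\xi(s-2)\Big[c_\xi(s,1)\,E_\xi(1)\hat u(1,\xi)+\int_1^2c_\xi(s,s')\,E_\xi(2-s')F(s',\xi)\,ds'\Big].$$
Here $c_\xi(s,s')=\mathbf 1_{s'\le s}\,e^{(s-s')(i\delta\xi^3-\xi^2)}$ is a scalar of modulus at most $1$. The integral converges in $L^2_y$ for almost every $\xi$, because $\int\|\widehat{u^2}(s,\xi)\|_2\,d\xi\le Q(s)^2\in L^1(1,2)$.

Insert this representation into both factors of a product and apply (6.2) with $\tau=2-s$:
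$$\sup_y\int_1^2\big|E_{\xi_1+\xi_2}(2-s)[\hat u(s,\xi_1)\hat u(s,\xi_2)](y)\big|\,ds\le C|\xi_1+\xi_2|^\beta\,V(\xi_1)V(\xi_2).$$
Multiply by $|\xi_1+\xi_2|$ and integrate in $\xi_1$ and $\xi_2$. By (6.5), the Duhamel integral over $[1,2]$ is bounded by $C\Lambda\rho$ in $L^\infty$. ∎

### 6.3 The distant past

**Proposition 11.** *As $t\to\infty$, $\ \|D(t)\|_\infty=O(t^{-\gamma-1/8})$.*

*Proof.* Let $T\ge\max(1,T_*)$. From $(\mathrm E_\infty)$,
$$\|E_\xi(\tau)\hat D(T,\xi)\|_\infty\le|\xi|\int_0^T\|E_\xi(\tau+T-s)\widehat{u^2}(s,\xi)\|_\infty\,ds. \tag{6.6}$$
By (2.1) the integrand is at most $(|\xi|/\tau)^{d/2}\|u(s)\|_2^2$. We use this bound for $s\le T^{1/3}$.

For $s\ge T^{1/3}$, write $u^2=D(u+u_L)+u_L^2$. By (2.1) and Proposition 8, the first term contributes $\lesssim(|\xi|/\tau)^{d/2}s^{-2/3}$ to the integrand. By (6.1), with $\xi_2=\xi-\xi_1$, the second contributes
$$\lesssim(s\tau)^{-d/2}\int|\xi_1\xi_2|^{d/2}e^{-s(\xi_1^2+\xi_2^2)}\,d\xi_1\lesssim\tau^{-d/2}s^{-d-1/2}.$$
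Hence (6.6) is $\lesssim\tau^{-d/2}\big(|\xi|^{1+d/2}T^{1/3}+|\xi|T^{1/6-d/3}\big)$. This gives $[D(T)]_T\lesssim T^{-1/6}$, and then $[u(T)]_T\lesssim1$ by (6.3). Finally,
$$D(2T)=S(T)D(T)+\big(u(2T)-S(T)u(T)\big).$$
By (6.3) and Proposition 10, $\|D(2T)\|_\infty\lesssim T^{-\gamma}(T^{-1/6}+T^{-\alpha})$. Since $\alpha\ge1/8$, the claim follows. ∎

Now assume the hypotheses of Theorem 3. Then $\int_0^\infty\|u_L\|_2^2\,ds=\frac12\|\phi\|_2^2$, so Proposition 8 gives $\int_0^\infty\|u\|_2^2\,ds<\infty$. By (6.3), (6.6) and (2.1),
$$[u(T)]_T\le CT^{-1/2}\Big(\|\phi\|_1+\int_0^\infty\|u\|_2^2\,ds\Big).$$
Proposition 10 with $T=t/2$ therefore gives
$$u(t)=\partial_xS(t)\phi-\frac12\int_0^{t/2}\partial_xS(t-s)\,u(s)^2\,ds+O_{L^\infty}\big(t^{-\gamma-1/2-\alpha}\big). \tag{6.7}$$

## 7. The profiles

**Lemma 12.** *Let $f\in L^1(\mathbb R^{1+d})$ and $g\in L^1((0,\infty)\times\mathbb R^{1+d})$. Then*
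$$t^{\gamma+j/2}\,\partial_x^jS(t)f=\iint k^{(j)}(X-a\cdot y')f(x',y')\,dx'dy'+o(1)\qquad(j=0,1), \tag{7.1}$$
$$t^{\gamma+1/2}\int_0^{t/2}\partial_xS(t-s)g(s)\,ds=\iiint k'(X+bs)\,g(s,x',y')\,ds\,dx'dy'+o(1). \tag{7.2}$$
*The integral on the right of (7.2) tends to zero as $|b|\to\infty$, uniformly in $X$.*

*Proof.* The kernel of $E_\xi(t)$ is
$$\Big(\frac{|\xi|}{4\pi t}\Big)^{d/2}e^{-i\varepsilon\frac{\pi d}4\operatorname{sgn}\xi}\,e^{i\varepsilon\xi|y|^2/4t}.$$
Rescale $\xi$ by $\sqrt t$ and use $|e^{i\delta\xi^3/\sqrt t}-1|\le|\delta\xi^3|/\sqrt t$. This shows that the convolution kernel of $\partial_x^jS(t)$ is
$$t^{-\gamma-j/2}\big(k^{(j)}(X)+O(t^{-1/2})\big),$$
uniformly in $(x,y)$. Each $k^{(j)}$ is continuous and vanishes at infinity, by the Riemann–Lebesgue lemma.

Both sides of (7.1) and (7.2) are bounded by a constant times the $L^1$ norm of $f$ or $g$. So we may assume that $f$ and $g$ are bounded and compactly supported.

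In (7.1), the source point $(x',y')$ produces the argument $X-a\cdot y'+O(t^{-1/2})$. Uniform continuity of $k^{(j)}$ gives the claim.

In (7.2), the source point $(s,x',y')$ produces the argument
$$\sqrt{\frac t{t-s}}\,\big(Z+O(t^{-1/2})\big),\qquad Z=X+\frac t{t-s}(bs-a\cdot y').$$
Since $k'$ is continuous and vanishes at infinity, we may replace this argument by $Z$ with a uniform error $o(1)$. Note that $|a|^2=|b|t^{-1/2}$.

*If $|b|\le t^{1/4}$,* then $|a|\le t^{-1/8}$. So $Z-(X+bs)\to0$ uniformly on the support of $g$, and (7.2) follows.

*If $|b|>t^{1/4}$,* then $|a|\le|b|$. For large $t$, on a fixed box containing the support of $g$,
$$|\partial_sZ|=\frac{t\,|bt-a\cdot y'|}{(t-s)^2}\ge\frac{|b|}2 .$$
For fixed $(x',y')$, the set of $s$ with $|Z|\le R$ therefore has measure at most $4R/|b|$. Hence
$$\iiint|k'(Z)\,g|\le C_g\Big(\frac R{|b|}+\sup_{|\zeta|\ge R}|k'(\zeta)|\Big).$$
The same bound holds with $X+bs$ in place of $Z$, for any $b\ne0$. Taking $R=|b|^{1/2}$ shows that both sides of (7.2) are $o(1)$ in this region. It also proves the last assertion. ∎

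**Proof of Theorem 2.** The estimates are Propositions 8 and 11. The profile follows from (7.1) with $j=0$. For each $t$, the pair $(X,a)$ ranges over all of $\mathbb R^{1+d}$, so $t^\gamma\|u(t)\|_\infty\to\sup|\mathcal P_0|$. The Fourier transform of $\mathcal P_0$ in $X$ is
$$\hat k(\xi)\int e^{-i\xi a\cdot y'}M(y')\,dy',$$
and $\hat k(\xi)\ne0$ for $\xi\ne0$. So $\mathcal P_0\equiv0$ forces $M=0$. ∎

**Proof of Theorem 3.** Formula (1.4) follows from (6.7) and Lemma 12. We claim that
$$\lim_{t\to\infty}t^{\gamma+1/2}\|u(t)\|_\infty=\max\Big\{\sup_{X,a}|\mathcal P_1(X,a)|,\ \sup_{X,\ \varepsilon b\ge0}|\mathcal P_1(X,0)-\mathcal W(X,b)|\Big\}. \tag{7.3}$$
Where $|b|\le t^{1/4}$ we have $\mathcal P_1(X,a)=\mathcal P_1(X,0)+o(1)$. Where $|b|>t^{1/4}$ we have $\mathcal W=o(1)$. This gives the upper bound in (7.3).

For the lower bound, first choose $(x,y)$ depending on $t$ so that $(X,b)$ is fixed. Then $a\to0$. Next choose it so that $(X,a)$ is fixed with $a\ne0$. Then $|b|\to\infty$. Since $\mathcal P_1$ is continuous, (7.3) follows.

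Put $\Phi=\iint\phi$ and $I=\int_0^\infty\|u\|_2^2\,ds$. Taking $a=0$ and $b=0$ on the right of (7.3), the limit is at least
$$\|k'\|_\infty\max\{|\Phi|,\,|\Phi-I/2|\}\ge\|k'\|_\infty\,I/4 .$$
This is (1.5). ∎

**Proof of Corollary 4.** If $M\ne0$, apply Theorem 2. If $M=0$, let $\phi=\int_{-\infty}^xu_0\,dx'=-\int_x^\infty u_0\,dx'$. Fubini's theorem and Hardy's inequality give $\|\phi\|_1\le\|xu_0\|_1$ and $\|\phi\|_2\le2\|xu_0\|_2$. So Theorem 3 applies. The right side of (1.5) is positive, because $u$ is weakly continuous and $u_0\ne0$. ∎

**Sharpness of the scale $t^{5/4}$.** In Theorem 3, let $u_0\ne0$ and $r(t)>0$. Then $t^{\gamma+1/2}u-\mathcal N_0k'(X)\to0$ uniformly on $|y|\le r(t)$ if and only if $r(t)=o(t^{5/4})$.

Sufficiency is immediate from (1.4). For necessity, suppose $r(t)\ge ct^{5/4}$ along a sequence of times. Then the region contains a fixed value $b\ne0$, at which the difference tends to $\mathcal W(X,0)-\mathcal W(X,b)$. The Fourier transform of this function is
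$$\tfrac12\,\widehat{k'}(\xi)\int_0^\infty(1-e^{ibs\xi})\|u(s)\|_2^2\,ds.$$
The integral has positive real part for $\xi\ne0$, so the function is not zero.

**Higher powers.** Consider the small solutions of [F] with nonlinearity $u^pu_x$, $p\ge2$, and $d=1$. It is shown in [F, §3.2] that $u^{p+1}\in L^1_{t,x,y}$, and that the Duhamel integral over $[t/2,t]$ is $O(t^{-(7p+1)/4})$ in $L^\infty$. Lemma 12 therefore gives the uniform profile (1.4) for these solutions too, with $\frac12\|u(s)\|_2^2$ replaced by $\frac1{p+1}\iint u(s)^{p+1}\,dx\,dy$. For $p\geq2$ the smallness assumption is not removed.

## References

[C] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$, *J. Amer. Math. Soc.* 16 (2003).

[D] M. Darwich, On the well-posedness for Kadomtsev–Petviashvili–Burgers I equation, arXiv:1111.1518.

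[F] I. Fukuda, Asymptotic profile of solutions to the Cauchy problem for the generalized Kadomtsev–Petviashvili equations with anisotropic dissipation in 2D, arXiv:2603.00956.

[FH] I. Fukuda, H. Hirayama, Large time behavior and optimal decay estimate for solutions to the generalized Kadomtsev–Petviashvili–Burgers equation in 2D, arXiv:2208.11379.

[FT] C. Foias, R. Temam, Gevrey class regularity for the solutions of the Navier–Stokes equations, *J. Funct. Anal.* 87 (1989).

[H] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.

[Ki] A. Kiselev, Nonlocal maximum principles for active scalars, *Adv. Math.* 227 (2011).

[Ko] B. Kojok, Sharp well-posedness for Kadomtsev–Petviashvili–Burgers (KPBII) equation in $\mathbb R^2$, arXiv:math/0605547.

[KoP] I. Kostin, G. Panasenko, Khokhlov–Zabolotskaya–Kuznetsov type equation: nonlinear acoustics in heterogeneous media, *C. R. Mécanique* 334 (2006).

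[KPV] C. Kenig, G. Ponce, L. Vega, Oscillatory integrals and regularity of dispersive equations, *Indiana Univ. Math. J.* 40 (1991).

[M] L. Molinet, On the asymptotic behavior of solutions to the (generalized) Kadomtsev–Petviashvili–Burgers equations, *J. Differential Equations* 152 (1999).

[MR] L. Molinet, F. Ribaud, The global Cauchy problem in Bourgain's-type spaces for a dispersive dissipative semilinear equation, *SIAM J. Math. Anal.* 33 (2002).

[OT] T. Ozawa, Y. Tsutsumi, Space-time estimates for null gauge forms and nonlinear Schrödinger equations, *Differential Integral Equations* 11 (1998).

[R] A. Rozanova-Pierrat, Qualitative analysis of the Khokhlov–Zabolotskaya–Kuznetsov (KZK) equation, *Math. Models Methods Appl. Sci.* 18 (2008).

[S] M. Schonbek, $L^2$ decay for weak solutions of the Navier–Stokes equations, *Arch. Rational Mech. Anal.* 88 (1985).

[W] P. Westervelt, Parametric acoustic array, *J. Acoust. Soc. Am.* 35 (1963).
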